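# ON THE NONVANISHING OF CENTRAL VALUES FOR POWERS OF CANONICAL HECKE CHARACTERS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We prove a nonvanishing theorem for central values of Hecke $L$-functions in which neither the discriminant nor the weight has to be large. The proof is a congruence at a ramified prime for the Taylor coefficients of theta functions.

Let $K$ be an imaginary quadratic field of discriminant $-D<-4$ and class number $h$. Let $\psi$ be a canonical Hecke character of $K$ (see 2.1).

**Main Theorem.** *Let $w=2n+1$ be a positive odd integer such that $\psi^w$ has root number $+1$.*

1. *There is a character $\xi$ of the class group such that $L(\psi^w\xi,n+1)\neq0$.*
2. *If $w$ is prime to $h$, then $L(\psi^w,n+1)\neq0$.*
3. *If $D$ is even, then $L(\psi^w,n+1)\ne0$ with no further condition.*

# CHAPTER 1. INTRODUCTION

The canonical characters are the self-dual Hecke characters of $K$ of simplest type. They belong to the $\mathbf Q$-curves of Gross, and their odd powers belong to CM newforms of all even weights. The central values of these powers were studied numerically by Gross and Zagier [3]. The functional equation forces the central value to vanish when the root number is $-1$, and one expects no other vanishing.

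**Question.** *If $\psi^{2n+1}$ has root number $+1$, is $L(\psi^{2n+1},n+1)\ne0$?*

For $n=0$ the answer is yes, by Rohrlich [13] and Montgomery–Rohrlich [9]. For $n>0$ we know of three kinds of results.

- For a fixed character, Greenberg [2] showed that at most finitely many $n$ are exceptions. His method does not locate them.
- For $D=7$, Rodriguez Villegas and Zagier [12] showed that there is no exception.
- Rodriguez Villegas–Yang [11], Yang [16] and Liu–Xu [8] proved nonvanishing when $w$ is prime to $h$ and $D$ is large in terms of $w$.

The results of the third kind rest on archimedean estimates, which lose their force when the weight is large compared with $D$.

Our theorem removes the condition on the size of $D$, and for even $D$ it removes the coprimality condition too. So the Question has a positive answer in all weights if $D$ is even or if $h$ is a power of $2$. This includes $D=8,11,19,43,67,163$. We do not settle the remaining case, in which $D$ is odd and $(w,h)>1$. There we obtain part 1 of the theorem and the finite test of Remark 2.

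The proof writes an average of central values as a sum of squared absolute values of Taylor coefficients of theta functions. This goes back to [12] for odd $D$, and it has an adelic form in [11] and [16]. We give a direct proof which includes even $D$. The passage from the average to a single character by Galois conjugation is Rohrlich's [13].

The new step is to show that the Taylor coefficients never vanish. Each is a polynomial in the value of the nonholomorphic Eisenstein series of weight $2$. That value has a pole at every ramified prime, and we prove that its highest power dominates. Congruences obtained by isolating the highest power of a nonintegral Eisenstein value occur, for weight $1$, in de Shalit [14, II.3] and, at nonsplit primes, in Han [4, §5.2]. O'Sullivan and Risager [10] used congruences at auxiliary primes to prove that the Taylor coefficients of $\Delta$ at several particular CM points are nonzero.

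The paper is arranged as follows.

- Chapter 2 describes the canonical characters and expresses their partial $L$-values as lattice sums.
- Chapter 3 factors these sums by means of theta functions.
- Chapter 4 finds the leading $p$-adic term of the Taylor coefficients. The cases $p\geq5$ and $p=2$ are treated separately.
- Chapter 5 deduces the Main Theorem.

# CHAPTER 2. CANONICAL CHARACTERS; PRELIMINARY RESULTS

*Notation.* We view $K$ inside $\mathbf C$ with $\sqrt{-D}=i\sqrt D$. Its ring of integers is $\mathcal O$, its class group is $Cl$, and its Kronecker character is $\chi$. When $D$ is even we put $d=D/4$. We write $e(x)=\exp(2\pi ix)$.

## 2.1 Canonical characters

A Hecke character $\psi$ of $K$ is *canonical* if

- $\psi(\bar{\mathfrak a})=\overline{\psi(\mathfrak a)}$,
- $\psi((\alpha))=\varepsilon(\alpha)\alpha$ with $\varepsilon(\alpha)=\pm1$, and
- only ramified primes divide its conductor.

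Such characters exist exactly when $D$ is odd or $8\mid D$ [13], [9]. We put $\varepsilon(\alpha)=0$ if $\alpha\in\mathcal O$ is not prime to $D$, and $\psi_1(\mathfrak a)=\psi(\mathfrak a)/\sqrt{\mathbf N\mathfrak a}$.

Define $\varphi:\mathbf Z\to\{\pm1\}$ and $\delta\in\{0,1\}$ as follows.

- If $D$ is odd, then $\varphi(N)=(-1)^N$. We take $\delta=0$ for $D\equiv7\pmod 8$ and $\delta=1$ for $D\equiv3\pmod 8$.
- If $D$ is even, then $(-1)^\delta=\varepsilon(1+\sqrt{-d})$, and $\varphi(N)=1,\ (-1)^\delta,\ -1,\ (-1)^\delta$ for $N\equiv0,1,2,3\pmod4$.

In both cases $\varphi(aN)=\varphi(N)$ for odd $a$.

The root number of $\psi$ is $(-1)^\delta$ [9]. Passing to $\psi^w$ multiplies the archimedean factor by $(-1)^n$. The product of the finite factors does not change, because $\psi_1^2$ is unramified and trivial on rational ideals, and the conductor times the different is a rational ideal. Hence
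$$\psi^w\text{ has root number }+1\iff n\equiv\delta\pmod 2. \tag{2.1.1}$$

**Lemma 1.** *The restriction of $\varepsilon$ to $\mathbf Z$ is $\chi$. If $D$ is odd, $\varepsilon(\alpha)$ depends only on $\alpha$ modulo $\sqrt{-D}$. If $D$ is even, $\varepsilon(x+y\sqrt{-d})=\chi(x)\varphi(y)$ for $x,y\in\mathbf Z$.*

*Proof.* Since $\psi(\mathfrak a\bar{\mathfrak a})>0$, the Dirichlet character $\varepsilon|_{\mathbf Z}$ is trivial on split primes. It is odd, so it equals $\chi$. Decompose $\varepsilon$ and $\chi$ into local components at the primes $p\mid D$. For odd $p$ the quadratic character $\varepsilon_p$ factors through the residue field $\mathbf F_p$. This settles odd $D$.

For even $D$ it remains to compute $f(t)=\varepsilon_2(1+t\sqrt{-d})$ for $t\in\mathbf Z_2$. We have
$$f(t)f(t')=\chi_2(1-dtt')\,f\!\left(\frac{t+t'}{1-dtt'}\right).$$
Here $\chi_2(5)=-1$, and $\chi_2(1+d)=1$ because $1+d$ is a norm. Therefore $\chi_2(1-d)=-1$.

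Take $t=t'$. The map $t\mapsto 2t/(1-dt^2)$ is a bijection $\mathbf Z_2\to2\mathbf Z_2$ which raises valuations by one. So $f=1$ on $4\mathbf Z_2$ and $f=-1$ on $2+4\mathbf Z_2$. For odd $t,t'$, the two factors on the right are both $-1$ if $t\equiv t'\pmod 4$, and both $+1$ otherwise. Thus $f$ is constant on odd $t$, with value $f(1)=(-1)^\delta$. $\square$

## 2.2 Conjugate characters

Fix $w=2n+1$. Let $Z(\mathfrak a)$ be the value at $s=n+1$ of the partial $L$-series of $\psi^w$ over the integral ideals in the class of $\mathfrak a$. Let $C\subset Cl$ be the subgroup killed by $w$. Its order is odd.

**Lemma 2.** *If $L(\psi^w,n+1)=0$, then $\sum_{[\mathfrak a]\in C}Z(\mathfrak a)=0$.*

*Proof.* Let $A$ be the group generated by $K^*$ and the values of $\psi$. The number $\psi(\mathfrak a)$ generates the extension of $\mathfrak a$ to the ring of all algebraic integers. Hence $A/K^*\cong Cl$, and every root of unity in $A$ lies in $K$. In particular $1+i\notin A$, since otherwise $i\in A$. Kneser's theorem [7] says that under these last two conditions $[K(A):K]=[A:K^*]$.

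So $\psi$ has $h$ conjugates over $K$. They agree on principal ideals, so they are the twists $\psi\xi$ by the characters $\xi$ of $Cl$. Now $L(\psi^w,s)$ is the $L$-function of a newform of weight $w+1$. If a critical value of a newform vanishes, then so does the same critical value of every conjugate newform [15, Theorem 1]. Thus $\sum_{[\mathfrak a]}\xi(\mathfrak a)^wZ(\mathfrak a)=0$ for every $\xi$. Sum over $\xi$. $\square$

## 2.3 Partial $L$-values

For a fractional ideal $\mathfrak b$ put $Q_{\mathfrak b}(\lambda)=|\lambda|^2/\mathbf N\mathfrak b$. Let $L_n(x)=\sum_j\binom nj(-x)^j/j!$ be the Laguerre polynomial, and put
$$W(x)=L_n(2\pi x/\sqrt D)\exp(-\pi x/\sqrt D).$$
Let $\mathfrak a$ be an integral ideal which is divisible by no rational prime and whose norm $a$ is prime to $2D$. Choose $\kappa\in\mathbf Z$ with
$$2\kappa\sqrt{-D}\equiv1\pmod{\mathfrak a}. \tag{2.3.1}$$
Define
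$$\Theta(\mathfrak b,\mathfrak a)=\sum_{\lambda\in\mathfrak b}\varphi(Q_{\mathfrak b}(\lambda))\,e\!\left(\frac{\kappa Q_{\mathfrak b}(\lambda)}a\right)W\!\left(\frac{Q_{\mathfrak b}(\lambda)}a\right).$$
This depends on $\mathfrak b$ only through its class.

**Lemma 3.**
$$Z(\mathfrak a)=\frac{\pi}{\sqrt D}\,\frac{\psi_1(\mathfrak a)^w}{\sqrt a}\sum_{[\mathfrak b]\in Cl}\Theta(\mathfrak b,\mathfrak a).$$

*Proof.* All lattice sums below are defined by Hecke summation. The integral ideals in the class of $\mathfrak a$ are the $\bar\alpha\,\bar{\mathfrak a}^{-1}$ with $\alpha\in\mathfrak a$ nonzero and taken up to sign. So
$$Z(\mathfrak a)=\tfrac12\psi_1(\mathfrak a)^w\sqrt a\;S,\qquad S={\sum_{\alpha\in\mathfrak a}}'\varepsilon(\alpha)\frac{\bar\alpha^n}{\alpha^{n+1}}.$$
Hecke's formula [5] for the Eisenstein series of weight one is
$${\sum_{l,m}}'\frac{\chi(l)}{Dm\tau+l}=\frac{2\pi}{\sqrt D}\sum_{[\mathfrak b]}\sum_{\lambda\in\mathfrak b}e(Q_{\mathfrak b}(\lambda)\tau).$$
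Apply the operators $\partial/\partial\tau+k/(2i\operatorname{Im}\tau)$ for $k=1,3,\dots,2n-1$, and cancel $n!\,(2i\operatorname{Im}\tau)^{-n}$. We get
$${\sum_{l,m}}'\chi(l)\frac{(Dm\bar\tau+l)^n}{(Dm\tau+l)^{n+1}}=\frac{2\pi}{\sqrt D}\sum_{[\mathfrak b]}\sum_{\lambda\in\mathfrak b}L_n\big(4\pi Q_{\mathfrak b}(\lambda)\operatorname{Im}\tau\big)\,e(Q_{\mathfrak b}(\lambda)\tau). \tag{2.3.2}$$
We must show that $aS=(2\pi/\sqrt D)\sum_{[\mathfrak b]}\Theta(\mathfrak b,\mathfrak a)$.

Suppose $D$ is odd. Write $\mathfrak a=\mathbf Za+\mathbf Z(b+\sqrt{-D})/2$ with $D\mid b$, and take $\tau=(b+\sqrt{-D})/(2aD)$. Then $\alpha=a(Dm\tau+l)$ runs over $\mathfrak a$, and $\varepsilon(\alpha)=\chi(la)=\chi(l)$. So the left side of (2.3.2) is $aS$. The integer $\kappa$ defined by $b/D=a+2\kappa$ satisfies (2.3.1), and
$$\tau=\frac12+\frac\kappa a+\frac{i}{2a\sqrt D}.$$
This gives the claim.

Suppose $D$ is even. Write $\mathfrak a=\mathbf Za+\mathbf Z(b+\sqrt{-d})$ with $D\mid b$. Then $\kappa=b/D$ satisfies (2.3.1). For $0\le k\le3$ put
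$$\tau_k=\frac k4+\frac\kappa a+\frac{i}{2a\sqrt D}.$$
Again $a(Dm\tau_k+l)=x+y\sqrt{-d}$ runs over $\mathfrak a$, and now $\chi(l)=\chi(x-kady)$. We have $\varphi(N)=\sum_kc_k\,e(kN/4)$, where
$$(c_0,c_1,c_2,c_3)=\tfrac12\big((-1)^\delta,\,1,\,-(-1)^\delta,\,1\big).$$
Moreover
$$\sum_kc_k\,\chi(x-kady)=\chi(x)\varphi(y).$$
Indeed, both sides vanish unless $x$ is prime to $D$. In that case the four ratios $\chi(x-kady)/\chi(x)$ are $(1,1,1,1)$ if $4\mid y$, they are $(1,-1,1,-1)$ if $y\equiv2\pmod 4$, and they are $(1,\pm1,-1,\mp1)$ if $y$ is odd. Multiply (2.3.2) at $\tau_k$ by $c_k$, add, and use Lemma 1. $\square$

# CHAPTER 3. THETA FUNCTIONS

## 3.1 The theta function of an ideal

Let $\Lambda=\mathfrak b$ be a fractional ideal and $Q=Q_{\mathfrak b}$. Put
$$H=\frac{\pi}{\operatorname{area}(\mathbf C/\Lambda)}=\frac{2\pi}{\mathbf N\mathfrak b\sqrt D},\qquad \langle u,u'\rangle=\frac{u\bar u'-\bar uu'}{\mathbf N\mathfrak b\sqrt{-D}}.$$
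This alternating form is unimodular on $\Lambda$. For an entire function $f$ and $u\in\mathbf C$ define
$$T_uf(z)=\exp\big(-H(z\bar u+|u|^2/2)\big)f(z+u).$$
Then $T_uT_{u'}=e(-\langle u,u'\rangle/2)\,T_{u+u'}$.

Let $\nu(\lambda)=\varphi(Q(\lambda))$. This is a function on $\Lambda/2\Lambda\cong\mathcal O/2\mathcal O$. Its values on the three nonzero classes are $1,1,-1$ if $\delta=0$, and $-1,-1,-1$ if $\delta=1$. Their product is $-1$, which means that
$$\nu(\lambda+\lambda')=\nu(\lambda)\nu(\lambda')(-1)^{\langle\lambda,\lambda'\rangle}.$$
So $\lambda\mapsto\nu(\lambda)T_\lambda$ is an action of $\Lambda$. A *theta function* for $\Lambda$ is an entire function fixed by this action.

To write one down, rescale so that $\Lambda=\mathbf Z+\mathbf Z\tau$ with $\operatorname{Im}\tau>0$. For real $k$ let
$$f_k(z)=\exp(Hz^2/2)\,e(k^2\tau/2+kz).$$
For real $t$ we have $T_tf_k=e(kt)f_k$ and $T_{t\tau}f_k=f_{k+t}$. Choose $k_0\in\{0,\frac12\}$ with $e(k_0)=\nu(1)$. By Fourier expansion, the theta functions are the multiples of
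$$\sum_{m\in\mathbf Z}\nu(\tau)^mf_{k_0+m}(z)=\exp(Hz^2/2)\,\theta(z,\tau). \tag{3.1.1}$$
Up to a constant, $\theta$ is one of Jacobi's four functions. It is odd if $\delta=1$ and even if $\delta=0$. It has a single simple zero $\rho$ modulo $\Lambda$. This is $\rho=0$ if $\delta=1$, and the half period with $\nu(2\rho)=-1$ if $\delta=0$.

**Lemma 4.** *Let $k_{z'}(z)=\exp(Hz\bar z')$. There is a theta function $\vartheta=\vartheta_{\mathfrak b}\ne0$ such that*
$$\sum_{\lambda\in\Lambda}\nu(\lambda)\,T_\lambda k_{z'}(z)=\vartheta(z)\overline{\vartheta(z')}.$$

*Proof.* We have
$$T_uk_{z'}(z)=\exp\big(H(z\bar z'-z\bar u+u\bar z'-|u|^2/2)\big). \tag{3.1.2}$$
So the sum is a theta function of $z$, and it is Hermitian symmetric in $z,z'$. It therefore equals $c\,\vartheta(z)\overline{\vartheta(z')}$ for a nonzero theta function $\vartheta$ and a real $c$. Integrate its conjugate against $\vartheta(z)\exp(-H|z|^2)$ over $\mathbf C/\Lambda$. The integral unfolds to
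$$\int_{\mathbf C}\vartheta(z)\exp(H\bar zz'-H|z|^2)=\frac\pi H\,\vartheta(z').$$
Hence $c>0$, and we rescale $\vartheta$. $\square$

## 3.2 Factorization of the partial $L$-values

Call $\mathfrak c$ *admissible* if it is $\mathcal O$ or a split prime ideal of odd norm. Put $c=\mathbf N\mathfrak c$ and $\Lambda_{\mathfrak c}=\mathfrak b\mathfrak c\bar{\mathfrak c}^{-1}$. This ideal has the same norm as $\mathfrak b$, so it has the same $Q$, $H$ and $T_u$. Also $\Lambda\cap\Lambda_{\mathfrak c}=\mathfrak b\mathfrak c$. Hence
$$\vartheta_{\mathfrak b,\mathfrak c}=c^{-1/2}\sum_{\mu\in\Lambda_{\mathfrak c}/\mathfrak b\mathfrak c}\nu(\mu)\,T_\mu\vartheta_{\mathfrak b}$$
is well defined and is a theta function for $\Lambda_{\mathfrak c}$. Set
$$B_{\mathfrak b}(\mathfrak c)=\frac{\psi_1(\mathfrak c)^w}{\sqrt{n!\,H^n}}\;\vartheta^{(n)}_{\mathfrak b,\mathfrak c}(0).$$
From now on $\mathfrak b$ runs over a fixed set of representatives of $Cl$ which contains $\mathcal O$.

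**Proposition 1.** *If $\mathfrak c,\mathfrak c'$ are admissible and have coprime norms, then*
$$Z(\mathfrak c\bar{\mathfrak c}')=\frac{\pi}{\sqrt D}\sum_{\mathfrak b}B_{\mathfrak b}(\mathfrak c)\overline{B_{\mathfrak b}(\mathfrak c')}.$$

*Proof.* Put $\mathfrak a=\mathfrak c\bar{\mathfrak c}'$ and $a=cc'$. Lemma 4 and (3.1.2) give
$$\vartheta_{\mathfrak b,\mathfrak c}(z)\overline{\vartheta_{\mathfrak b,\mathfrak c'}(z')}=a^{-1/2}\sum_{\mu,\lambda,\mu'}\nu(\mu)\nu(\lambda)\nu(\mu')\,T_\mu T_\lambda T_{\mu'}k_{z'}(z).$$
Here $\lambda$ runs over $\Lambda$, while $\mu$ and $\mu'$ run over representatives of $\Lambda_{\mathfrak c}/\mathfrak b\mathfrak c$ and $\Lambda_{\mathfrak c'}/\mathfrak b\mathfrak c'$. These groups have odd order. So we may take $\mu\in2\Lambda_{\mathfrak c}$ and $\mu'\in2\Lambda_{\mathfrak c'}$, and then $\nu(\mu)=\nu(\mu')=1$.

The sum $u=\mu+\lambda+\mu'$ runs once over the ideal $\mathfrak m=\mathfrak b(\bar{\mathfrak c}\bar{\mathfrak c}')^{-1}$, and $Q_{\mathfrak m}=aQ$. Since $u\equiv\lambda\pmod{2\mathfrak m}$ and $a$ is odd, we have $\nu(\lambda)=\varphi(Q_{\mathfrak m}(u))$.

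Next put
$$x=(\mu\bar\lambda+\mu\bar\mu'+\lambda\bar\mu')/\mathbf N\mathfrak b\ \in\ 2\bar{\mathfrak a}^{-1}.$$
Then $Q(u)\equiv\operatorname{Tr}x\pmod{\mathbf Z}$, and $T_\mu T_\lambda T_{\mu'}=e\big(-\operatorname{Tr}(x/2\sqrt{-D})\big)T_u$. By (2.3.1), $2\kappa\sqrt{-D}+1\in\bar{\mathfrak a}$. Therefore $x(2\kappa\sqrt{-D}+1)/2\sqrt{-D}$ lies in the inverse different and has integral trace. It follows that
$$T_\mu T_\lambda T_{\mu'}=e(\kappa Q(u))\,T_u.$$

By (3.1.2), the coefficient of $(z\bar z')^n$ in $T_uk_{z'}(z)$ is $H^nW(Q(u))/n!$. Comparing these coefficients, we find
$$B_{\mathfrak b}(\mathfrak c)\overline{B_{\mathfrak b}(\mathfrak c')}=\psi_1(\mathfrak a)^wa^{-1/2}\,\Theta(\mathfrak m,\mathfrak a).$$
As $\mathfrak b$ runs over $Cl$, so does $\mathfrak m$. Now apply Lemma 3. $\square$

**Lemma 5.** *Let $r(\mathfrak c)=\vartheta^{(\delta)}_{\mathfrak b,\mathfrak c}(0)/\vartheta^{(\delta)}_{\mathfrak b}(0)$. Let $\rho_1,\rho_2,\rho_3$ be the nonzero half periods, numbered so that $\rho_3=\rho$ when $\delta=0$. Put*
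$$F(\Lambda)=\begin{cases}\wp(\rho_1)-\wp(\rho_2)&\text{if }\delta=0,\\ \prod_{i<j}\big(\wp(\rho_i)-\wp(\rho_j)\big)&\text{if }\delta=1.\end{cases}$$
*Then $r(\mathfrak c)^4=\pm F(\Lambda_{\mathfrak c})/F(\Lambda)$.*

*Proof.* The group $\Lambda/c\Lambda_{\mathfrak c}$ is cyclic of order $c^2$. After rescaling we may therefore assume that $\Lambda=\mathbf Z+\mathbf Z\tau$ and $\Lambda_{\mathfrak c}=\mathbf Zc+\mathbf Z\tau/c$. The ratio $r(\mathfrak c)$ does not depend on the normalization of $\vartheta_{\mathfrak b}$, so we may take it to be (3.1.1). Since $c$ is odd,
$$\vartheta_{\mathfrak b,\mathfrak c}(z)=c^{-1/2}\sum_m\nu(\tau)^mf_{k_0+m/c}(z)=\pm c^{-1/2}\exp(Hz^2/2)\,\theta(z/c,\tau/c^2).$$
By Jacobi's formulas, $\theta^{(\delta)}(0,\tau)^4$ is a constant multiple of $\pm F(\mathbf Z+\mathbf Z\tau)$. As $F$ has weight $2+4\delta$, the lemma follows. $\square$

# CHAPTER 4. TAYLOR COEFFICIENTS AT A RAMIFIED PRIME

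Choose a prime $p\mid D$ as follows. If $D$ is even, take $p=2$. If $D$ is odd, take $p\geq5$, which is possible because $D$ is squarefree and $D>3$.

*Notation.* Let $v$ be a valuation of $\bar{\mathbf Q}$ with $v(p)=1$. For algebraic numbers $x$ and $y\neq0$, we write $x\sim y$ if $v(x/y-1)>0$.

## 4.1 The pole of the Eisenstein value of weight 2

Let $\Lambda$ be a fractional ideal. The curve $E=\mathbf C/\Lambda$ has complex multiplication by $\mathcal O$. Over a large enough number field it has a Weierstrass equation with good reduction at $v$. The reduction is supersingular by Deuring's theorem. Let $R$ be the valuation ring of $v$ in this field, and let $b_2,b_4,b_6\in R$ be the usual invariants of the equation.

In this chapter we rescale $z$ and all lattices by one complex number, so that the invariant differential $\omega$ is $dz$. Then $x=\wp(z)-b_2/12$, and
$$x'^2=4x^3+b_2x^2+2b_4x+b_6,\qquad x''=6x^2+b_2x+b_4. \tag{4.1.1}$$
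Let $\vartheta\ne0$ be a theta function for $\Lambda$. Its logarithmic derivative increases by $H\bar\lambda$ under translation by $\lambda\in\Lambda$. So there is a constant $P$ with
$$-(\log\vartheta)''(z)=x(z+\rho)+P, \tag{4.1.2}$$
and the differential $(x+P)\omega$ has periods $-H\bar\lambda$. The number $P-b_2/12$ is the value at $\Lambda$ of the nonholomorphic Eisenstein series of weight $2$.

It is classical that $P\sqrt{-D}$ is integral at $v$. We need to know that it is a unit.

**Lemma 6.** *The number $P$ is algebraic and $v(P)=-v(D)/2$. Thus $v(P)=-1/2$ if $p\geq5$, and $v(P)=-3/2$ if $p=2$.*

*Proof.* Put $\varpi=\sqrt{-D}$ for odd $D$, and $\varpi=\sqrt{-d}$ for even $D$. The endomorphism $[\varpi]$ has degree divisible by $p$ but not by $p^2$. The module $H^1_{\rm dR}(E/R)$ has the basis $\omega$, $\eta=x\omega$. Comparing periods, we see that $[\varpi]^*$ multiplies $\omega$ by $\varpi$, and $\eta+P\omega$ by $-\varpi$. Hence
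$$[\varpi]^*\omega=\varpi\omega,\qquad[\varpi]^*\eta=-\varpi\eta-2\varpi P\omega.$$
So $2\varpi P\in R$.

If $2\varpi P$ were not a unit, $[\varpi]$ would act as zero on the de Rham cohomology $H^1$ of the special fibre. That space is $H^1_{\rm cris}/p$. The determinant of $[\varpi]$ on $H^1_{\rm cris}$, which is its degree, would then be divisible by $p^2$. Therefore $v(P)=-v(2\varpi)=-v(D)/2$. $\square$

**Proposition 2.** *For every $m\geq0$,*
$$\frac{\vartheta^{(2m+\delta)}(0)}{\vartheta^{(\delta)}(0)}\ \sim\ \frac{(2m+\delta)!}{m!}\left(-\frac P2\right)^m.$$
*In particular $\vartheta^{(n)}(0)\ne0$ for all $n\equiv\delta\pmod2$.*

We first reduce this to an estimate. Put $Y=-Pz^2/2$, and define $\beta_0=1,\beta_1,\beta_2,\dots$ by
$$\frac{\vartheta(z)}{\vartheta^{(\delta)}(0)}=z^\delta\exp(Y)\sum_{i\geq0}\beta_i\frac{Y^i}{i!}.$$
The ratio of the two sides in Proposition 2 is $\sum_i\binom mi\beta_i$. So it suffices to prove that
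$$v(\beta_i)>0\quad\text{for all } i\geq1. \tag{4.1.3}$$
Write
$$x(z+\rho)=\frac{\delta}{z^2}+\sum_{i\geq1}\ell_i\frac{z^{2i-2}}{(2i-2)!}.$$
Integrating (4.1.2) twice gives
$$\sum_{i\ge0}\beta_i\frac{Y^i}{i!}=\exp\Big(\sum_{i\geq1}\gamma_i\frac{Y^i}{i!}\Big),\qquad\gamma_i=-\ell_i\,\frac{i!}{(2i)!}\left(-\frac2P\right)^i. \tag{4.1.4}$$
For $i\ge 1$, $\beta_i$ is a polynomial in $\gamma_1,\dots,\gamma_i$ with integer coefficients and no constant term. So (4.1.3) holds whenever all $v(\gamma_i)$ are positive.

## 4.2 Proof of Proposition 2 when $p\geq5$

A change of Weierstrass equation over $R$ which preserves $\omega$ changes $P$ by an element of $R$. This does not affect the statement, since $v(P)<0$. So we may assume that $x=\wp$, with $g_2,g_3\in R$. Recall that $v(N!)\le(N-1)/(p-1)$ for $N\ge1$, with equality only when $N$ is a power of $p$.

Suppose $\delta=0$. Then $x(\rho)$ is integral, because $\rho$ has order $2$ and $p$ is odd. By (4.1.1) all the $\ell_i$ are integral. Hence
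$$v(\gamma_i)\geq\frac i2-\frac{2i-1}{p-1}>0.$$

Suppose $\delta=1$. Then $z\sum\beta_iY^i/i!$ is the Weierstrass function
$$\sigma(z)=\sum_{i\ge0}\sigma_i\frac{z^{2i+1}}{(2i+1)!}.$$
Weierstrass's recursion [1, 18.5.6–8] shows that $\sigma_i\in\mathbf Z[\frac16][g_2,g_3]$, with $\sigma_2=-g_2/2$. So
$$v(\beta_i)=v(\sigma_i)+v(i!)+\Big(\frac i2-v((2i+1)!)\Big)$$
is a sum of three nonnegative terms.

For $i\ge1$ the third term is positive unless $p=5$ and $2i+1$ is a power of $5$. In that case, if $i\geq12$, the second term is positive. If $i=2$, the first term is positive, because a supersingular curve in characteristic $5$ has $g_2=0$. This proves (4.1.3). $\square$

## 4.3 Proof of Proposition 2 when $p=2$

Let $t=-x/y$ be the parameter of the formal group of $E$. We have $x=t^{-2}U(t)$ with $U\in1+tR[[t]]$.

**Lemma 7.** *Every point of order $2$ on $E$ satisfies $v(x)\geq-1$.*

*Proof.* Such a point lies in the formal group, since the reduction is supersingular. It is killed by $\varpi^2=-d$. We have $[\varpi](t)\in\varpi t+t^2R[[t]]$ and $v(\varpi)=1/2$. If $v(t)>1/2$, then $v([\varpi](t))=v(t)+1/2$, and repeating the argument shows that $[\varpi^2](t)\neq0$. So $v(t)\le1/2$ and $v(x)=-2v(t)\geq-1$. $\square$

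By (4.1.1), the derivative $x^{(2i-2)}$ is a polynomial in $x$ of degree $i$ with coefficients in $R$. If $\delta=0$, Lemma 7 gives $v(\ell_i)\geq-i$.

If $\delta=1$, use the identity $4x(2z)=x(z)+\sum_{j=1}^3x(z+\rho_j)$. It yields
$$(4^i-1)\,\ell_i=\sum_{j=1}^3x^{(2i-2)}(\rho_j),$$
so again $v(\ell_i)\geq-i$.

Now $v((2i)!/i!)=i$ and $v(2/P)=5/2$. By (4.1.4),
$$v(\gamma_i)\geq-i-i+\frac{5i}2>0.$$
This proves (4.1.3). $\square$

## 4.4 Comparison of isogenous curves

We now take $\mathfrak b=\mathcal O$ and drop it from the notation.

**Proposition 3.** *Let $n\equiv\delta\pmod2$, and let $\mathfrak c$ be admissible. Then*
$$B(\mathfrak c)/B(\mathcal O)\ \sim\ \psi_1(\mathfrak c)^w\,r(\mathfrak c).$$
*If $p=2$, then moreover $r(\mathfrak c)\sim1$.*

*Proof.* Let $E_1=\mathbf C/\Lambda_{\mathfrak c}$ and $E_0=\mathbf C/(\Lambda\cap\Lambda_{\mathfrak c})$. The identity of $\mathbf C$ induces isogenies $E_0\to E$ and $E_0\to E_1$ of degree $c$, which is prime to $p$. After enlarging $R$, they extend to étale isogenies over $R$. So $E_1$ has a Weierstrass equation with good reduction and invariant differential $dz$. We give its data the subscript $1$. The isogenies identify the modules $H^1_{\rm dR}$ over $R$ of the three curves, and also their formal groups.

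The lattices $\Lambda$ and $\Lambda_{\mathfrak c}$ have the same $H$. So $\eta+P\omega$ and $\eta_1+P_1\omega$ have the same periods on $E_0$. Hence $(P_1-P)\omega=\eta-\eta_1$ is an integral class, and $P_1-P\in R$. As $v(P)<0$, we get $P_1\sim P$. The first assertion now follows from Proposition 2 applied to $E$ and to $E_1$.

Let $p=2$, and let $\oplus,\ominus$ be the operations of the formal group. The power series $t^2t'^2(x(t)-x(t'))$ has coefficients in $R$. It vanishes for $t=t'$ and for $t=\ominus t'$, and its lowest term is $t'^2-t^2$. It therefore equals $-(t\oplus t')(t\ominus t')$ times a series over $R$ with constant term $1$. Evaluating at points of order $2$, we obtain
$$x(\rho_i)-x(\rho_j)\ \sim\ -\frac{t(\rho_k)^2}{t(\rho_i)^2\,t(\rho_j)^2},\qquad\{i,j,k\}=\{1,2,3\}.$$
The same relation holds on $E_1$.

The isomorphism of formal groups has the form $t_1\in t+t^2R[[t]]$. It matches the points of order $2$. When $\delta=0$ it also matches the distinguished points $\rho$, because the two functions $\nu$ agree on $\Lambda\cap\Lambda_{\mathfrak c}$. Thus $t_1(\rho_i)\sim t(\rho_i)$, and Lemma 5 gives $r(\mathfrak c)^4\sim\pm1$. The residue characteristic is $2$, so $r(\mathfrak c)\sim1$. $\square$

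# CHAPTER 5. PROOF OF THE MAIN THEOREM

By (2.1.1) we have $n\equiv\delta\pmod2$.

**1.** Apply Proposition 1 with $\mathfrak c=\mathfrak c'=\mathcal O$. It gives
$$\frac1h\sum_{\xi}L(\psi^w\xi,n+1)=Z(\mathcal O)=\frac\pi{\sqrt D}\sum_{\mathfrak b}|B_{\mathfrak b}(\mathcal O)|^2.$$
Every term on the right is positive by Proposition 2. This proves part 1.

**2.** If $w$ is prime to $h$, then $C$ is trivial. Since $Z(\mathcal O)\neq0$, Lemma 2 gives $L(\psi^w,n+1)\ne0$.

**3.** Let $D$ be even, so that $p=2$. Let $\mathcal S$ be a set of admissible ideals representing the classes in $C$. Define a vector
$$\Phi(\mathcal S)=\Big(\sum_{\mathfrak c\in\mathcal S}B_{\mathfrak b}(\mathfrak c)\Big)_{\mathfrak b}\in\mathbf C^h.$$

We claim that $\Phi(\mathcal S)\neq0$. For $\mathfrak c\in\mathcal S$ write $\mathfrak c^w=(\alpha)$. Then $\psi_1(\mathfrak c)^w=\pm\alpha/\sqrt{\mathbf N\alpha}$. The residue field of $\mathcal O$ at $2$ is $\mathbf F_2$, so $\psi_1(\mathfrak c)^w\sim1$. Proposition 3 now gives $B_{\mathcal O}(\mathfrak c)/B_{\mathcal O}(\mathcal O)\sim1$. A sum of an odd number of such ratios is a unit at $v$. Hence the coordinate of $\Phi(\mathcal S)$ at $\mathfrak b=\mathcal O$ is nonzero, as claimed.

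Every ideal class contains infinitely many split primes. So we can choose $h+1$ such sets $\mathcal S_0,\dots,\mathcal S_h$ in which all the ideals have distinct prime norms. For $i\neq j$, Proposition 1 shows that the Hermitian product of $\Phi(\mathcal S_i)$ and $\Phi(\mathcal S_j)$ is
$$\frac{\sqrt D}{\pi}\,\#C\sum_{[\mathfrak a]\in C}Z(\mathfrak a).$$
If $L(\psi^w,n+1)$ were zero, this would vanish by Lemma 2. We would then have $h+1$ nonzero pairwise orthogonal vectors in $\mathbf C^h$, which is impossible. $\square$

*Remark 1.* Kato [6, Theorem 14.2] proved that if a newform of even weight has nonzero central value, then the Bloch–Kato Selmer group over $\mathbf Q$ of its central twist is finite at every prime. So these groups are finite for the newform attached to $\psi^w$, under the hypotheses of part 2 or part 3.

*Remark 2.* For odd $D$ and $(w,h)>1$, the method gives a finite sufficient test. Let $w_0$ be the exponent of $C$, and let $\mathfrak c\in\mathcal S$. Since $p$ is ramified, $\psi_1(\mathfrak c)^{w_0}\sim\pm1$, and hence $\psi_1(\mathfrak c)^{w}\sim\psi_1(\mathfrak c)^{w_0}$. The numbers $r(\mathfrak c)$ are units at $v$ by Lemma 5. So the argument of part 3 goes through if
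$$\sum_{\mathfrak c\in\mathcal S_i}\psi_1(\mathfrak c)^{w_0}\,r(\mathfrak c)$$
is a unit at $v$ for $i=0,\dots,h$. This condition depends on $w$ only through $C$. We have not proved that it always holds.
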